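\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of Keller's theorem on large orbits\\ of $p$-groups on conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be a $p$-group of automorphisms of a finite solvable $p'$-group $H$. Keller's theorem states that $P$ has an orbit of length at least $|P|^{1/2}$ on the conjugacy classes of $H$. We give a short proof that uses only textbook results and needs neither a classification of linear groups nor a computer. Instead of looking for a vector with a small stabilizer, we look for one whose stabilizer has a small largest normal $p$-subgroup.
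\end{abstract}

\section{Introduction}

Many problems about finite groups come down to finding a large orbit. If a $p$-group $P>1$ acts faithfully on a $p'$-group $H$, then work of D.~S.~Passman \cite{Pa} and I.~M.~Isaacs \cite{Is99} provides an element $x\in H$ with $|C_P(x)|\le(|P|/p)^{1/p}$. The induced actions on the conjugacy classes and on the irreducible characters of $H$ are harder to control. For solvable $H$, A.~Moret\'o \cite{Mo} found an orbit on $\Irr(H)$ of length at least $|P|^{1/19}$; see also \cite{KY}. The following sharp form is due to T.~M.~Keller \cite[Theorem A and Corollary D]{K1}.

\begin{thmA}[Keller]
Suppose that $H$ is a finite solvable $p'$-group and that the $p$-group $P$ acts faithfully on $H$ by automorphisms. Then $H$ has a conjugacy class, and also an irreducible character, whose stabilizer in $P$ has order at most $|P|^{1/2}$.
\end{thmA}

In \cite{K1} this is deduced from a theorem on irreducible $p$-nilpotent linear groups $G$ with $O_p(G)>1$, which yields a vector $v$ whose stabilizer $G_v$ satisfies $|G_v|_p\le|G|_p^{1/2}$. The induction there treats all normal subgroups of $G$ at once and carries a second assertion about the number of optimal orbits. Its quasiprimitive case rests on the classification of Holt and Yang \cite{HY} and on computer calculations. The sequel \cite{K2} removes the solvability hypothesis by means of the classification of finite simple groups. It avoids \cite{HY} for $p\ge5$ by counting arguments, but it keeps the imprimitive analysis of \cite{K1} and refers to \cite{K1} for $p=2$.

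We prove Theorem A for all primes without that linear theorem, which we neither use nor reprove. The following statement takes its place.

\begin{thmB}
Let a finite solvable $p$-nilpotent group $G$ act on a finite abelian $p'$-group $V$, with kernel $C_G(V)$. Then some $v\in V$ satisfies
$$|O_p(G_v)|\le|G:G_v|_p\,|O_p(C_G(V))|.$$
\end{thmB}

This inequality permits large stabilizers, and the proof exploits that. Let $F$ be the Fitting subgroup of $O_{p'}(G)$. We look at vectors whose stabilizer in $F$ is as \emph{large} as possible, because $O_p(G_v)$ has to centralize $F_v$. Thompson's $P\times Q$ argument then reduces the problem to the case where $F$ acts fixed point freely, which is easy. This removes the need for any analysis of extraspecial groups other than $Q_8$. The second simplification concerns modules with $p$ cyclically permuted summands. Here we apply induction to a suitable subgroup of index $p^2$, so that no count of optimal orbits is required.

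The shape of Theorem B and its use in Section 3 are $p$-local analogues of the ``abundant vectors'' in B.~Zhang's proof of Gluck's conjecture. In particular, Lemmas \ref{reduction} and \ref{glue} below are counterparts of \cite[Lemmas 2.2 and 2.3]{Zh}. Zhang's existence theorem for such vectors also depends on \cite{HY} and on computations, and it is not used here. From \cite[Section 5]{K1} we take the ideas of passing to a system of imprimitivity with $p$ summands, of comparing the orbits of the components of a vector, and of restricting to a single summand. Field automorphisms are shown to be harmless, by another method, in \cite[Theorem D]{K2}. No result from these three papers is assumed.

Section 2 contains the preliminaries, and Section 3 derives Theorem A from Theorem B. The latter is proved in Sections 4 and 5. Section 6 discusses sharpness and the relation to \cite{K1} and \cite{K2}.

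\section{Auxiliary results}

All groups are finite. We write $X_\omega$ for the stabilizer of a point $\omega$ in a group $X$, and $C_X(U)$ for the pointwise stabilizer of a set $U$. Besides Clifford theory, we use the following standard results.

\begin{enumerate}[(S1)]
\item If a $p$-group $R$ acts on a $p'$-group $X$, then $[X,R,R]=[X,R]$. If $X$ is abelian, then $X=C_X(R)\times[X,R]$.
\item If $X$ is solvable, then $C_X(F(X))\le F(X)$ and $F(X/\Phi(X))=F(X)/\Phi(X)$. If also $\Phi(X)=1$, then $F(X)$ is abelian and has a complement in $X$ \cite[III.4]{Hu}.
\item A group of prime power order that acts fixed point freely on a nonzero finite vector space is cyclic or generalized quaternion \cite[V.8]{Hu}.
\item If a $p$-group acts on a $p'$-group $H$, then its actions on $\Irr(H)$ and on the conjugacy classes of $H$ are permutation isomorphic \cite[Theorem 13.24]{IsCT}.
\end{enumerate}

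For a group $X$ put
$$m(X)=|X|_p\,|O_p(X)|.$$
The conclusion of Theorem B then reads $m(G_v)\le|G|_p\,|O_p(C_G(V))|$. If $Y\trianglelefteq X$, then $O_p(X)\cap Y=O_p(Y)$ and $O_p(X)Y/Y\le O_p(X/Y)$, so
\begin{equation}\label{sub}
m(X)\le m(Y)\,m(X/Y).
\end{equation}
In particular, $m(X)\le p^2m(Y)$ if $Y$ is normal of index $1$ or $p$.

Let $G$ be $p$-nilpotent with normal $p$-complement $K$. Since $G/K$ is a $p$-group, every subgroup of index divisible by $p$ lies in a normal subgroup of index $p$. Every nontrivial normal $p$-subgroup of $G$ centralizes $K$ and meets the center of a Sylow $p$-subgroup nontrivially, so it contains an element of order $p$ in $Z(G)$.

The next lemma is a form of Thompson's $P\times Q$ lemma.

\begin{lemma}\label{thompson}
Let $G$ be solvable with normal $p$-complement $K$, let $F=F(K)$, and let $A\le F$. If a $p$-subgroup $R$ of $G$ centralizes both $A$ and $C_F(A)$, then $R\le O_p(G)$.
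\end{lemma}

\begin{proof}
Suppose that $X\le K$ is $R$-invariant and that $R$ centralizes a subgroup $Y\trianglelefteq X$ with $C_X(Y)\le Y$. As $R\le C_{XR}(Y)\trianglelefteq XR$, we have $[X,R]\le C_X(Y)\le Y$, and so $[X,R]=[X,R,R]=1$.

Apply this first to $Y=C_F(R)$ and $X=N_F(Y)$, which is possible because $C_F(Y)\le C_F(A)\le Y$. We get $N_F(Y)=Y$, and so $Y=F$ since $F$ is nilpotent. A second application, to $Y=F$ and $X=K$, shows that $R$ centralizes $K$. If $P$ is a Sylow $p$-subgroup containing $R$, then $R\le C_P(K)\trianglelefteq KP=G$.
\end{proof}

\section{A reduction}

We first show how Theorem B implies Theorem A.

\begin{lemma}\label{reduction}
Assume Theorem B. If $G$ is solvable with normal $p$-complement $H$, then there is $\chi\in\Irr(H)$ with $|G_\chi|_p^2\le m(G)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. The group $Z=O_p(G)$ centralizes $H$. If $Z>1$, induction applied to $G/Z$ gives $\chi$ with $|G_\chi/Z|_p^2\le|G/Z|_p$, which is the assertion. So let $Z=1$. Then $F=F(G)$ lies in $H$, and $O_p(G/\Phi(G))=1$ by (S2). If $\Phi(G)>1$, we obtain $\chi$ by inflation from $H/\Phi(G)$. Hence we may assume that $\Phi(G)=1$.

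By (S2), $F$ is abelian and $G=F\rtimes L$, where $L$ acts faithfully on $F$ and hence on the abelian $p'$-group $\Irr(F)$. Theorem B gives $\lambda\in\Irr(F)$ such that $T=L_\lambda$ satisfies $m(T)\le|L|_p=|G|_p$. By induction there is $\psi\in\Irr(H\cap T)$ with
$$|T_\psi|_p^2\le m(T)\le|G|_p.$$

The formula $\theta(fx)=\lambda(f)\psi(x)$, for $f\in F$ and $x\in H\cap T$, defines an irreducible character of $H_\lambda=F\rtimes(H\cap T)$ lying over $\lambda$. By the Clifford correspondence, $\chi=\theta^H$ is irreducible, and an element of $T$ fixes $\chi$ if and only if it fixes $\theta$, that is, if and only if it fixes $\psi$. The group $G_\chi$ permutes the irreducible constituents of $\chi_F$, and $H$ is transitive on them. Therefore $G_\chi=H(G_\chi\cap T)=HT_\psi$, and $|G_\chi|_p=|T_\psi|_p$.
\end{proof}

\begin{proof}[Proof of Theorem A, assuming Theorem B]
Let $G=H\rtimes P$. Since the action is faithful, $O_p(G)=1$ and $m(G)=|P|$. For $\chi\in\Irr(H)$ we have $G_\chi=HP_\chi$, so Lemma \ref{reduction} gives $\chi$ with $|P_\chi|^2\le|P|$. By (S4), some conjugacy class has the same stabilizer in $P$.
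\end{proof}

\section{The imprimitive case}

The following hypothesis is in force in this section and the next. We write $V$ additively.

\begin{hypothesis}\label{hyp}
The pair $(G,V)$ is a counterexample to Theorem B with $|G|+|V|$ minimal.
\end{hypothesis}

Put $K=O_{p'}(G)$, $F=F(K)$, $Z=O_p(G)$ and $C=C_G(V)$. If $C>1$, minimality gives $v$ with $m(G_v/C)\le|G/C|_p$, and then $m(G_v)\le|G|_p\,|O_p(C)|$ by \eqref{sub}. Hence $G$ is faithful on $V$, and
\begin{equation}\label{bad}
m(G_v)>|G|_p\qquad\text{for all }v\in V.
\end{equation}
Taking $v=0$ shows that $Z>1$. We fix an element $z\in Z(G)$ of order $p$.

\begin{lemma}\label{glue}
Let $L\le G$ and $V=U\oplus W$, where $U$ and $W$ are nonzero and $L$-invariant. Put $M=C_L(U)$.
\begin{enumerate}[\rm (a)]
\item There is $w\in W$ with $m(M_w)\le|M|_p$.
\item For every such $w$ there is $u\in U$ with $m(L_{u+w})\le|L|_p$.
\end{enumerate}
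\end{lemma}

\begin{proof}
Part (a) holds by minimality, since $M$ is faithful on $W$. For (b), note that $|O_p(M_w)|\le|M:M_w|_p\le|L:L_w|_p$, because $M\trianglelefteq L$. The group $L_w$ acts on $U$ with kernel $M_w$, and $(L_w)_u=L_{u+w}$ for $u\in U$. So minimality gives $u\in U$ with
$$m(L_{u+w})\le|L_w|_p\,|O_p(M_w)|\le|L|_p.\qedhere$$
\end{proof}

\begin{lemma}\label{irred}
The module $V$ is irreducible, and $C_V(z)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{glue} with $L=G$ and by \eqref{bad}, $V$ is indecomposable. Let $V_0$ be an irreducible submodule and put $R=O_p(C_G(V_0))\trianglelefteq G$. In the decomposition $V=C_V(R)\oplus[V,R]$ the first summand is nonzero, so $R=1$. If $V_0<V$, then Theorem B for $(G,V_0)$ contradicts \eqref{bad}. Thus $V$ is irreducible, and its proper submodule $C_V(z)$ is zero.
\end{proof}

So $V$ is a vector space over a prime field. We call a nonzero subspace $U$ a \emph{TI-subspace} if $gU=U$ or $gU\cap U=0$ for each $g\in G$. For example, every summand of a system of imprimitivity is a TI-subspace.

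\begin{lemma}\label{TI}
Let $U<V$ be a TI-subspace whose stabilizer $D$ contains $z$. Then $O_p(C_D(U))>1$.
\end{lemma}

\begin{proof}
Otherwise minimality gives $u\in U$ with $m(D_u)\le|D|_p$. As $z\in O_p(D)$, we have $u\ne0$. But then $G_u=D_u$, contrary to \eqref{bad}.
\end{proof}

\begin{proposition}\label{transitive}
The group $K$ is transitive on the summands of every system of imprimitivity of $V$.
\end{proposition}

\begin{proof}
Suppose that $K$ is intransitive on such a system. Then the stabilizer of a summand has index divisible by $p$, so it lies in a normal subgroup $J$ of index $p$ in $G$. Adding up the summands in each $J$-orbit gives
$$V=U_1\oplus\cdots\oplus U_p,$$
where $J$ stabilizes each $U_i$ and every element outside $J$ permutes the $U_i$ in a $p$-cycle. We have $z\in J$, since otherwise $z$ would fix the nonzero vector $u+zu+\cdots+z^{p-1}u$ for $0\ne u\in U_1$.

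Put $W=U_2\oplus\cdots\oplus U_p$ and $M=C_J(U_1)$. By Lemma \ref{glue}(a), choose $w\in W$ with $m(M_w)\le|M|_p$. Lemma \ref{TI} gives $O_p(M)>1$, so $w\ne0$. Let $w_j\in U_j$ be a nonzero component of $w$, and let $u_0\in U_1$ be a $G$-conjugate of $w_j$. As $J_{u_0}$ does not contain the central element $z$, its index in $J$ is divisible by $p$. Hence there is a normal subgroup $L$ of index $p$ in $J$ with $M\le J_{u_0}\le L$. By Lemma \ref{glue}(b), there is $u\in U_1$ such that $v=u+w$ satisfies
$$m(L_v)\le|L|_p=|G|_p/p^2.$$

We claim that $L_v$ is normal of index $1$ or $p$ in $G_v$. This is clear if $G_v\le J$. Otherwise some element of $G_v$ maps $U_j$ to $U_1$, and therefore maps $w_j$ to $u$. Then $u$ and $u_0$ are $G$-conjugate nonzero vectors of $U_1$, so they are $J$-conjugate. It follows that $J_v\le J_u\le L$. Thus $L_v=J_v$, and the claim holds in this case too.

Now \eqref{sub} gives $m(G_v)\le p^2m(L_v)\le|G|_p$, contrary to \eqref{bad}.
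\end{proof}

\begin{proposition}\label{free}
\begin{enumerate}[\rm (a)]
\item The group $F$ acts fixed point freely on $V$.
\item If $A\trianglelefteq G$ is abelian, then the restriction $V_A$ is homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K$ centralizes $Z$, it stabilizes each homogeneous component of $V_Z$. By Proposition \ref{transitive}, $V_Z$ is homogeneous, so $Z$ is faithful on every nonzero $Z$-submodule. We deduce the following.

\begin{itemize}
\item[$(*)$] If the stabilizer $D$ of a TI-subspace $U$ contains $Z$, $A_0$ and $C_F(A_0)$ for some $A_0\le F$, then $U=V$.
\end{itemize}

\noindent
Indeed, $O_p(D)$ centralizes the normal $p'$-subgroup $D\cap F$ of $D$, so $O_p(D)\le Z$ by Lemma \ref{thompson}. Hence $O_p(C_D(U))\le C_Z(U)=1$, and Lemma \ref{TI} forces $U=V$.

(a) Choose $A_0\le F$ maximal subject to $U=C_V(A_0)\ne0$. Then $F_u=A_0$ for every nonzero $u\in U$. If $u$ and $gu$ are nonzero vectors of $U$, then $gA_0g^{-1}=F_{gu}=A_0$, and so $gU=U$. Thus $U$ is a TI-subspace. Its stabilizer contains $N_G(A_0)$, which contains $Z$, $A_0$ and $C_F(A_0)$. By $(*)$ we have $U=V$, so $A_0=1$, as required.

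(b) Let $U$ be a homogeneous component of $V_A$, and let $D\ge C_G(A)$ be its stabilizer. By Proposition \ref{transitive}, $|G:D|$ is prime to $p$, so $Z\le D$. Write $A=A_0\times(A\cap Z)$ with $A_0\le F$. Since $F$ centralizes $Z$, both $A_0$ and $C_F(A_0)$ lie in $C_G(A)$. Now $(*)$ gives $U=V$.
\end{proof}

\section{The homogeneous case}

It remains to find a vector whose stabilizer has cyclic Sylow $p$-subgroups, and to pair it with a second vector.

\begin{lemma}\label{cyclic}
There is a nonzero $v\in V$ such that the Sylow $p$-subgroups of $G_v$ are cyclic.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $G$, and put $B=C_G(A)$. Note that $z\in A$. By Proposition \ref{free}(b), $A$ generates a field $\F$ of endomorphisms of $V$. The group $B$ acts $\F$-linearly, and $G/B$ embeds in $\mathrm{Aut}(\F)$, so it is cyclic. For $v\ne0$, therefore, $G_v/B_v$ is cyclic and $B_v$ embeds in $B/A$. In particular, $v$ has the required property whenever $B_v$ is a $p'$-group.

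\medskip
Step 1. Either $B=A$, or $p$ is odd, $|A|$ is even and $B/A$ embeds in $S_4$.

By the maximality of $A$, an element $x\in B$ with $A\langle x\rangle\trianglelefteq G$ lies in $A$. It follows that $O_p(B)\le A$, for otherwise $O_p(B)A/A$ would contain a nontrivial central element of $G/A$. It also follows that $A$ contains every cyclic characteristic subgroup of $B$.

For a prime $s\ne p$, the group $O_s(B)\le F$ is cyclic or generalized quaternion by Proposition \ref{free}(a) and (S3). A generalized quaternion group of order at least $16$ has a noncentral cyclic characteristic subgroup, so it cannot occur, as $A\le Z(B)$. Hence either $F(B)=A$, or $p$ is odd and $F(B)=AQ$ with $Q=O_2(B)\cong Q_8$ and $Z(Q)\le A$. In the first case $B=A$ by (S2). In the second, (S2) gives $C_B(Q)=Z(F(B))=A$, so $B/A$ embeds in $\mathrm{Aut}(Q)\cong S_4$.

\medskip
Step 2. The choice of $v$.

By Step 1, every nonzero vector will do unless $p=3$ and the second case occurs. If then $B=G$, we have $|G_v|_3\le3$ for all $v\ne0$. So let $B<G$. Then $\F$ is not a prime field, and $6$ divides $|\F^\times|$, whence $|\F|\ge25$.

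The group $B/A$ has at most eight elements of order $3$. Choose a representative $y\in B$ for each. Then $y^3$ is a scalar, while $y$ is not, since it does not centralize $Q$. So each $y$ has at most three eigenspaces, all proper. Together these eigenspaces contain at most $24|V|/25$ vectors, and we choose $v\ne0$ outside them. An element of order $3$ in $B_v$ would be a scalar multiple of some $y$, making $v$ an eigenvector of $y$. Hence $B_v$ is a $3'$-group.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume Hypothesis \ref{hyp}, and take $v$ as in Lemma \ref{cyclic}. By \eqref{bad}, $G_v$ contains an element $h$ of order $p$. As $z$ is central and $C_V(z)=0$, we have $\langle h,z\rangle\cong C_p\times C_p$. This group cannot act faithfully on an irreducible submodule of $[V,h]\ne0$, and neither $h$ nor $z$ fixes a nonzero vector of $[V,h]$. Hence there are $w\ne0$ and $i\not\equiv0\pmod p$ with $hz^i\in G_w$.

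Use bars for images in the $p$-group $G/K$. If $\bar z\in\overline{G_w}$, then $zk\in G_w$ for some $k\in K$, and $z$, being a power of $zk$, fixes $w$. This is impossible, so $\bar z\notin\overline{G_w}$, and therefore $\bar h\notin\overline{G_w}$. But $\langle\bar h\rangle$ is the only subgroup of order $p$ in the cyclic group $\overline{G_v}$. Thus $\overline{G_v}\cap\overline{G_w}=1$, which gives $|G_v|_p\,|G_w|_p\le|G|_p$. Consequently
$$m(G_v)\,m(G_w)\le|G_v|_p^2\,|G_w|_p^2\le|G|_p^2,$$
contrary to \eqref{bad}. This proves Theorem B, and with it Theorem A.
\end{proof}

\section{Outlook}

We close with three remarks.

First, the exponent $1/2$ cannot be improved for any $p$. We recall Keller's example \cite[Theorem B]{K1}. Take a prime $q\equiv1\pmod{2p}$ and let $E=\GF(q^p)$. The elements of norm $1$ over $\GF(q)$ form a cyclic group of order $(q^p-1)/(q-1)$, whose $p$-part is $p$. Write this group as $\langle\omega\rangle\times K$, with $\omega\in\GF(q)$ of order $p$. Multiplication by $\omega$ and the map $\varphi\colon x\mapsto x^q$ generate a group $P$ of order $p^2$ acting faithfully on the Frobenius group $H=E\rtimes K$. The classes outside $E$ are cosets of $E$, and $\omega$ fixes them. If $0\ne x\in E$, then $x^{q-1}$ has norm $1$, so some $\omega^i\varphi$ fixes the class $Kx$. Hence every class has a stabilizer of order at least $p$.

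Second, the reader who compares Section 4 with \cite{K1} should note that the dichotomy in \cite[Proposition 5.4]{K1}, which is also used in \cite{K2}, does not hold as stated. It asserts that a module which is not quasiprimitive has either a system of imprimitivity with $p$ summands and a normal stabilizer, or a system with a summand on which a Sylow $p$-subgroup acts faithfully. Take $p=2$ and the monomial group $(C_3\wr S_3)\times\langle-1\rangle\le\GL(3,7)$, which satisfies the hypotheses. Every system of imprimitivity consists of three lines, and a Sylow $2$-subgroup is noncyclic, so neither alternative occurs. The proof applies Clifford's theorem to a subgroup $Q$ of $KQ$ that need not be normal. Our Lemma \ref{TI} allows the kernel on a summand to have order divisible by $p$, so Theorem A is unaffected.

Third, the present proof does not cover nonsolvable $H$. However, solvability is used directly only in Lemmas \ref{thompson}, \ref{reduction} and \ref{cyclic}. It is natural to ask whether the choice of a maximal stabilizer in Proposition \ref{free} can be adapted to the generalized Fitting subgroup. This might give a comparably short proof of the main theorem of \cite{K2}.

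\end{document}
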